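\documentclass[abstract=true,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
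\DeclareMathOperator{\id}{id}

\title{The Euler class of Poincar\'e fibrations is not multiplicative:
Examples from connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the fiberwise Euler class of Poincar\'e fibrations violates the
Whitney product formula, and that the Becker--Gottlieb transfer fails to be
functorial even if all fibers are closed manifolds. As the outer fiber one can
take any simply connected closed manifold $M$ that is rationally hyperbolic and
rationally a non-trivial connected sum. This includes every simply connected
$4$-manifold with $b_2\ge3$, where a fibration over $S^4$ and a principal
$T^2$-bundle suffice.

For all these $M$ we deduce that the map
$\pi_*\Homeo(M)\otimes\QQ\to\pi_*\aut(M)\otimes\QQ$ has infinite-dimensional
cokernel. We also show that every rationally non-trivial wedge of simply
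connected finite complexes is the fiber in a counterexample to functoriality.
The appendix shows that, among connected sums, each of these failures
characterizes rational hyperbolicity.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An oriented fibration $f\colon E\to B$ whose fiber is a Poincar\'e complex of
dimension $d$ has a \emph{fiberwise Euler class} $e(f)\in H^d(E)$, defined as the
self-intersection of the diagonal $E\to E\times_BE$. This class was introduced by
Randal-Williams \cite{RW} and Hebestreit--Land--L\"uck--Randal-Williams
\cite{HLLR}, and studied rationally by Prigge \cite{Pri}. If $f$ is a smooth
bundle, it is the Euler class of the vertical tangent bundle. For smooth bundles
$g\colon W\to E$ and $f\colon E\to B$ we therefore have the \emph{Whitney formula}
\begin{equation}\label{eq:whitney}
 e(f\circ g)=e(g)\cdot g^*e(f).
\end{equation}
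The map $\tau_f\colon H^*(E;\QQ)\to H^*(B;\QQ)$ induced by the Becker--Gottlieb
transfer \cite{BG} multiplies by $e(f)$ and then integrates over the fiber.
Thus \eqref{eq:whitney} is a form of the composition law
\begin{equation}\label{eq:composition}
 \tau_{f\circ g}=\tau_f\circ\tau_g ,
\end{equation}
which makes sense for all fibrations with finite fibers.

The composition law holds for fiber bundles of compact manifolds, by Dold
\cite[Theorem~8.7]{Dol}; see also \cite{DWW,LM}. For general fibrations,
functoriality of the transfer was recently disproved by Naef--Stoll \cite{NS} and
Lehner--Malkiewich--Naef \cite{LMN}. In the first example the fiber of $f$ is
$S^2\vee S^n$, and in the second it is a wedge $K\vee S^2$ with finite
fundamental group. Neither satisfies Poincar\'e duality. This leaves two
questions: does duality restore the composition law, and for which fibers does
the law fail?

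We answer the first question in the negative, and the second for all connected
sums and all wedges. Call a simply connected closed manifold a \emph{rational
connected sum} if its rational homotopy type is a connected sum of two rational
Poincar\'e spaces, neither of which is a sphere (Definition~\ref{def:sum}). It is
\emph{rationally elliptic} if its total rational homotopy is finite-dimensional,
and \emph{rationally hyperbolic} otherwise. An \emph{odd sphere tower} is a
composite of one or more unit sphere bundles of oriented vector bundles of even
rank.

\begin{introtheorem}[see Theorem~\ref{thm:sum}]\label{intro:sum}
Let $M$ be a simply connected closed manifold that is a rational connected sum
and rationally hyperbolic. For infinitely many $n$ there are an integer $j\ge0$
and fibrations
\[
 W\xrightarrow{\ g\ }E\xrightarrow{\ f\ }S^{n+1}\times(S^3)^j
\]
such that $f$ has fiber $M$ and is pulled back from $S^{n+1}$, the map $g$ is an
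odd sphere tower, and in rational cohomology
\[
 e(g)=0,\qquad \tau_g=0,\qquad e(f\circ g)\ne0,\qquad \tau_{f\circ g}\ne0 .
\]
In particular both \eqref{eq:whitney} and \eqref{eq:composition} fail.
\end{introtheorem}

The theorem applies to all simply connected $4$-manifolds with $b_2\ge3$, all
simply connected $5$-manifolds with $b_2\ge2$, all $(m-1)$-connected
$2m$-manifolds with $b_m\ge3$, and all smooth hypersurfaces of degree at least
$3$ in $\CP^{m+1}$ (here $m\ge2$). Indeed, these manifolds are formal and their
rational cohomology rings are connected sums. Elliptic connected sums are easy
to analyze directly, and we obtain the following dichotomy. We write $\aut(M)$
for the space of self-homotopy equivalences of $M$.

\begin{introcorollary}\label{intro:dichotomy}
Let $M$ be a simply connected closed manifold that is a rational connected sum
or has dimension $4$. The following are equivalent.
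\begin{enumerate}
\item[(i)] $M$ is rationally elliptic.
\item[(ii)] The law \eqref{eq:composition} holds whenever $f$ is a fibration
with fiber $M$ over a simply connected finite complex and $g$ has finite fibers.
\item[(iii)] The formula \eqref{eq:whitney} holds rationally whenever $f$ is as
in \textup{(ii)} and the fiber of $g$ is an oriented finite Poincar\'e complex.
\item[(iv)] The map $\pi_{>0}\Homeo(M)\otimes\QQ\to\pi_{>0}\aut(M)\otimes\QQ$
has finite-dimensional cokernel.
\end{enumerate}
In dimension $4$ these conditions are equivalent to $b_2(M)\le2$.
\end{introcorollary}

In dimension $4$ one can take $n=3$ and $j=0$, with $g$ a principal
$T^2$-bundle, and the cokernel in (iv) is non-zero in every degree
$n\equiv3\pmod4$. For instance, the $2$-skeleton of $M=\CP^2\#\CP^2\#\CP^2$ has
Quillen model $\LL(u,a,b)$, with generators of degree $1$. Put $t=\frac12[u,u]$.
Then the clutching function of $f$ is a multiple of the derivation
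\[
 u\mapsto\bigl[[b,[a,u]],u\bigr]-[a,[b,t]],\qquad
 a\mapsto-[u,[b,t]],\qquad
 b\mapsto[[a,u],t],
\]
which annihilates the attaching map of the top cell.

A simpler version of the argument shows that the example of Naef--Stoll extends
to every wedge.

\begin{introtheorem}[see Theorem~\ref{thm:wedge}]\label{intro:wedge}
Let $F_1$ and $F_2$ be simply connected finite complexes that are not rationally
contractible. For infinitely many $n$ there are fibrations as in
Theorem~\ref{intro:sum}, with $F_1\vee F_2$ in place of $M$, such that
$\tau_g=0$ and $\tau_{f\circ g}\ne0$.
\end{introtheorem}

We do not classify all fibers for which the composition law holds. Hyperbolicity
alone is not the answer in general, see Remark~\ref{rem:product}.

\subsection*{The proof}

As in \cite{NS}, we choose $g$ with vanishing transfer and show that
$\tau_{f\circ g}\ne0$. The value of $\tau_{f\circ g}$ on a class $y$ is the trace
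of multiplication by $y$. We choose $y$ so that this multiplication is the
first-order change of the differential under a deformation of a module over the
Quillen model of the fiber. The trace can then be computed on a two-term
resolution, where it becomes the trace of the Fox Jacobian of the clutching
derivation (Proposition~\ref{prop:transfer}).

For a wedge we take the derivation that conjugates $F_1$ by an iterated
Whitehead product of one class $u$ from $F_1$ and $k$ classes $v_i$ from $F_2$.
For a connected sum this derivation moves the attaching map of the top cell, and
we correct it using Poincar\'e duality. The correction contributes a second
trace, equal to the first multiplied by $(-1)^{k+d}$, where $d=\dim M$. The two
contributions add up when $k\equiv d\pmod2$. Finally, a theorem of
Halperin--Lemaire \cite{HL} provides suitable classes $v_i$ for all large $k$,
unless $M$ is elliptic.

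\subsection*{Relation to earlier work}

Traces of Fox Jacobians of symplectic derivations were introduced by Morita
\cite{Mor} and refined by Enomoto--Satoh \cite{ES}. Naef--Stoll \cite{NSII}
related such traces to the transfer in topological Hochschild homology. They also
proved that certain one-loop graph classes vanish on bundles of simply connected
manifolds, which gives obstructions of the same origin as ours.
Proposition~\ref{prop:transfer} is an analog for sphere towers of the formula for
circle bundles in \cite{NS}; we prove it directly. The construction of symplectic
derivations from trees goes back to Kontsevich \cite{Kon}. We apply it with one
leaf labeled by the separating sphere of the connected sum.

\subsection*{Notation and conventions}

From now on cohomology has rational coefficients. Lie algebras are graded
homologically, cdgas cohomologically, and the Koszul sign rule is in force. In
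particular the trace $\tr$ of an endomorphism of a free graded module of finite
rank is the supertrace. A cdga $\kk$ is \emph{simply connected} if $\kk^0=\QQ$ and
$\kk^1=0$. Our reference for rational homotopy theory is \cite{FHT}. We write
$C^*(L;N)$ for the Chevalley--Eilenberg cochains of a dg Lie algebra $L$ with
coefficients in a module $N$.

Let $L=(\LL(V),d)$ be a minimal Quillen model. Its enveloping algebra is the
tensor algebra $U=T(V)$, with augmentation ideal $U^+=U\otimes V$. We identify
derivations from $L$ to $N$, $U$-linear maps on $U^+$, and linear maps on $V$:
\[
 \Der(L,N)=\Hom_U(U^+,N)=\Hom(V,N).
\]
For $x\in N$ we denote by $m_x\colon U\to N$ the $U$-linear map with $m_x(1)=x$.

\section{The transfer of composites with sphere towers}

We begin with the description of the transfer as a trace. For simply connected
fibers, a version of it appears in \cite[Corollary~6.1.2]{NSII}.

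\begin{lemma}\label{lem:trace}
Let $p\colon W\to B$ be a fibration with finite fiber over a simply connected
finite complex, and let $\kk\to R$ be a map of cdgas modeling $p$.
\begin{enumerate}
\item[(a)] The $\kk$-module $R$ is dualizable in the derived category, and
$\tau_p(y)$ is the trace over $\kk$ of multiplication by $y\in H^*(R)$.
\item[(b)] If the fiber is an oriented Poincar\'e complex, then
$\tau_p(y)=p_!(e(p)\cdot y)$, where $p_!$ is integration over the fiber. If the
fiber has odd dimension, then $e(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B$ is simply connected, every local system of rational complexes on $B$
with finite-dimensional total cohomology is a finite iterated extension of shifts
of the constant one. The functor of derived global sections, with values in
$\kk$-modules, is exact and lax symmetric monoidal and preserves the unit. It is
therefore strong monoidal on these local systems, and preserves duals and traces.
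By definition the transfer is the fiberwise trace of the diagonal. Pairing it
with $y$ gives the fiberwise trace of the cap product with $y$, which equals the
trace of its dual, the cup product with $y$. This proves (a).

In (b), fiberwise Poincar\'e duality identifies the dual of $R$ with a shift of
$R$. The evaluation becomes $a\otimes b\mapsto p_!(ab)$ and the coevaluation
becomes the class of the diagonal in $H^*(W\times_BW)$. The restriction of this
class to the diagonal is $e(p)$, so the trace in (a) is $p_!(e(p)y)$. In odd
dimensions the flip of $W\times_BW$ changes the sign of the diagonal class, and
hence $e(p)=0$.
\end{proof}

If $\kk$ is simply connected, then a dg $\kk$-module that is free of finite rank
as a graded module is semifree, and every dualizable module is quasi-isomorphic
to one of this form. On such a module the trace of Lemma~\ref{lem:trace} is the
usual trace of a matrix.

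\begin{lemma}\label{lem:tower}
If $g$ is an odd sphere tower over a finite complex, then $e(g)=0$ and
$\tau_g=0$.
\end{lemma}

\begin{proof}
After replacing the base by a homotopy equivalent smooth manifold, we may assume
that $g$ is a smooth bundle. Its vertical tangent bundle has an oriented summand
of odd rank, so its rational Euler class vanishes. Hence so does
$\tau_g=g_!(e(g)\cdot-)$.
\end{proof}

Now let $F$ be a simply connected finite complex with minimal Quillen model
$L=(\LL(V),d)$. Let $\theta$ be a derivation of $L$ of degree $n\ge2$ that is
closed, meaning $[d,\theta]=0$. It induces a closed derivation $\theta^*$ of
$C^*(L)$, and hence a class $[\theta]\in\pi_n\aut(F)\otimes\QQ$. We say that a
fibration $f_0\colon E_0\to S^{n+1}$ with fiber $F$ \emph{realizes} $\theta$ if
its clutching class is $[\theta]$ multiplied by a non-zero rational number. Such
fibrations exist. After rescaling the generator $z$ of $H^{n+1}(S^{n+1})$, each
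of them is modeled by
\begin{equation}\label{eq:model}
 \QQ[z]/(z^2)\longrightarrow
 \bigl(\QQ[z]/(z^2)\otimes C^*(L),\ d+z\theta^*\bigr),
\end{equation}
see \cite[\S11]{Sul} and \cite[Ch.~VII]{Tan}.

Fix $j\ge0$ and $k\ge1$, and put
\[
 A=H^*\bigl((S^3)^j\bigr)=\Lambda(s_1,\dots,s_j),\qquad
 K=A\otimes\Lambda(a_1,\dots,a_k),
\]
where the $a_i$ have odd positive degrees and all differentials are zero. An
action $\rho$ of the dg Lie algebra $L$ on $K$ by $A$-linear derivations is
\emph{triangular} if
$\rho(L)a_i\subseteq A\otimes\Lambda(a_1,\dots,a_{i-1})$ for all $i$.

\begin{definition}\label{def:test}
A \emph{test module} for $L$ is a dg $L$-module $N=K[\eps]$, where $\eps$ is a
homogeneous variable with $\eps^2=0$, on which $x\in L$ acts by
\[
 \rho(x)+\eps\,\eta(x).
\]
Here $\rho$ is a triangular action, $\eta\colon L\to K$ is a homogeneous linear
map, and $\eta(x)$ acts by multiplication.
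\end{definition}

For a linear map $\theta\colon V\to L$, such as the restriction of a derivation,
we define the \emph{Fox Jacobian}
\[
 J_N(\theta)\colon\Hom(V,N)=\Der(L,N)\longrightarrow\Hom(V,N),\qquad
 \phi\longmapsto(-1)^{|\theta||\phi|}\phi\circ\theta .
\]
It is an endomorphism of a free $A[\eps]$-module of finite rank, and it depends
linearly on $\theta$.

\begin{proposition}\label{prop:transfer}
Let $N$ be a test module on which $\theta(L)$ acts trivially, and let $c\in A$ be
the coefficient of $\eps$ in $\tr J_N(\theta)$. Let $f_0$ realize $\theta$, and put
\[
 f=f_0\times\id\colon E=E_0\times(S^3)^j\longrightarrow S^{n+1}\times(S^3)^j .
\]
Then there are an odd sphere tower $g\colon W\to E$, with spheres of dimensions
$|a_1|,\dots,|a_k|$, and a class $y\in H^*(W)$ such that the coefficient of $z$
in $\tau_{f\circ g}(y)$ is $\pm c$.
\end{proposition}

\begin{proof}
Write $\kk=\QQ[z]/(z^2)\otimes A$. For $N'=K$ or $N'=N$ we put
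\[
 \mathcal C(N')=\bigl(\QQ[z]/(z^2)\otimes C^*(L;N'),\ d+z\theta^*\bigr),
\]
where $\theta^*$ acts on the arguments of cochains. This is a dg $\kk$-module
because $\theta$ is closed and $\theta(L)$ acts trivially on $N'$.

\emph{The tower.} The complex $\mathcal C(K)$ is a cdga. By triangularity it is
obtained from the model of $E$ given by \eqref{eq:model} by adjoining
$a_1,\dots,a_k$ one after the other. Each $da_i$ is a cocycle of even degree in
the preceding stage. Every class of positive even degree $2l$ on a finite complex
has a non-zero multiple that is the Euler class of an oriented vector bundle of
rank $2l$ \cite{GSW}. The sphere bundle is modeled by adjoining a generator whose
differential is this Euler class. Rescaling the generators, we inductively obtain
an odd sphere tower $g\colon W\to E$ such that $\kk\to\mathcal C(K)$ models
$f\circ g$.

\emph{The class.} The action of $L$ enters the Chevalley--Eilenberg differential
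through the cup product with the corresponding $1$-cochain. Therefore
\[
 \mathcal C(N)=\bigl(\mathcal C(K)[\eps],\ d_{\mathcal C(K)}+\eps\,y\cdot\bigr),
\]
where $y$ is the $1$-cochain determined by $\eta$. This differential squares to
zero, so $y$ is a cocycle of $\mathcal C(K)$. By Lemma~\ref{lem:trace} we have to
compute the trace of multiplication by $y$.

\emph{The trace.} The $0$-cochains, together with those $1$-cochains that are
derivations, form a subcomplex
\begin{equation}\label{eq:small}
 N'\oplus\Der(L,N')[-1]\subseteq C^*(L;N').
\end{equation}
This inclusion is a quasi-isomorphism. Indeed, $U^+$ is a semifree $U$-module, so
the cone of $U^+\to U$ is a semifree resolution of $\QQ$, and \eqref{eq:small} is
induced by the comparison map from the Chevalley--Eilenberg resolution. Since
$\theta(L)$ acts trivially, precomposition with $\theta$ preserves derivations.
Thus \eqref{eq:small} extends to a quasi-isomorphism
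$\mathcal P(N')\subseteq\mathcal C(N')$ of dg $\kk$-modules, where
\[
 \mathcal P(N')=\QQ[z]/(z^2)\otimes\bigl(N'\oplus\Hom(V,N')[-1]\bigr).
\]
The graded module $\mathcal P(K)$ is free of finite rank over $\kk$, and
$\mathcal P(N)=\mathcal P(K)[\eps]$. Write the differential of $\mathcal P(N)$ as
$D_0+\eps D_1$, and its inclusion into $\mathcal C(N)$ as $\iota_0+\eps\iota_1$.
Then $\iota_0$ is the quasi-isomorphism $\mathcal P(K)\to\mathcal C(K)$.
Comparing coefficients of $\eps$ shows that $\iota_1$ is, up to sign, a
$\kk$-linear homotopy between $y\cdot\iota_0$ and $\iota_0D_1$. Hence
\[
 \tau_{f\circ g}(y)=\tr_\kk(D_1).
\]
The part of $D_0+\eps D_1$ that involves $z$ is $z\theta^*$. It vanishes on the
summand $N$ and equals $\pm zJ_N(\theta)$ on $\Hom(V,N)$. So the coefficient of
$z$ in $\tr_\kk(D_1)$ is $\pm c$.
\end{proof}

\section{The counterexamples}

We first construct triangular actions, and then derivations whose Jacobians have
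non-zero trace. Write $\mathbf a=a_1\cdots a_k\in K$. The \emph{constant term} of
an element of $K$ is the element of $A$ obtained by setting all $a_i$ to zero.

\begin{lemma}\label{lem:action}
Let $L$ be the minimal Quillen model of a simply connected space whose reduced
rational cohomology is finite-dimensional and non-zero. Let $q$ be the least even
integer with $H_q(L)\ne0$. Choose cycles $v_1,\dots,v_m$ representing a basis of
$H_{<q}(L)$, and a cycle $v$ representing a non-zero class in $H_q(L)$. For
$j\ge0$ put $k=m+j$ and $v_{m+1}=\dots=v_k=v$.

If $k\ge1$, then there is a triangular action $\rho$ of $L$ on $K$, with
$|a_i|=|v_i|$ for $i\le m$ and $|a_i|=q+3$ for $i>m$, such that
$\rho(v_k)\cdots\rho(v_1)\mathbf a$ has non-zero constant term.
\end{lemma}

\begin{proof}
The integer $q$ exists, since otherwise the minimal Sullivan model would be a
non-trivial polynomial algebra with zero differential. All generators of the
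minimal Sullivan model in degrees at most $q$ are even, and hence closed. So the
Hurewicz map is injective on $H_{<q}(L)$. We can therefore choose homogeneous
functionals $\xi_1,\dots,\xi_m$ on $L$ that vanish on brackets and satisfy
$\xi_i(v_l)=\delta_{il}$ for $l\le m$. They define an action
\[
 \rho_0(x)=\sum_{i=1}^m\xi_i(x)\,\partial/\partial a_i
 \qquad\text{on}\qquad K_0=\Lambda(a_1,\dots,a_m).
\]

We claim that there is a derivation $\psi\colon L\to K_0$ with
$\psi\circ d=0$ and $\psi(v)=1$. Let $L'$ be the kernel of $\rho_0$. Then
$H_{<q}(L')=0$ and $H_q(L')=H_q(L)$. By the Hurewicz theorem some class in
$H^{q+1}(C^*(L'))$ takes the value $1$ on $v$. The module $K_0$ is coinduced from
the trivial $L'$-module, so by Shapiro's lemma this class comes from
$C^*(L;K_0)$. Represent it in the subcomplex \eqref{eq:small} by a pair
$(\kappa,\psi)$, where $\kappa\in K_0$ has degree $q+1$. Then $\psi(v)=1$, and the
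cocycle condition reads $\psi(dx)=\pm\rho_0(x)\kappa$. Taking $x=v_i$ gives
$\partial\kappa/\partial a_i=0$ for all $i\le m$. Hence $\kappa=0$, which proves
the claim.

Consider the even derivation $D=\sum_{l=1}^js_l\,\partial/\partial a_{m+l}$ of
$K$, and put
\[
 \rho(x)=\rho_0(x)+\psi(x)D .
\]
The operator $D$ commutes with $\rho_0(L)$ and with multiplication by $K_0$.
Since $\psi$ is a derivation that vanishes on boundaries, $\rho$ is an action of
the dg Lie algebra $L$. It is triangular by construction.

A derivation lowers the word length in the $a_i$ by at most one, and $\mathbf a$
has length $k$. So the constant term of $\rho(v_k)\cdots\rho(v_1)\mathbf a$
depends only on the parts of the $\rho(v_i)$ with coefficients in $A$. These
parts are $\partial/\partial a_i$ for $i\le m$, and $D$ for $i>m$. The constant
term is therefore $\pm j!\,s_1\cdots s_j\ne0$.
\end{proof}

\begin{definition}\label{def:sum}
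A simply connected closed $d$-manifold is a \emph{rational connected sum} if it
has a minimal Quillen model
\[
 L=\bigl(\LL(V_1\oplus V_2\oplus\QQ\gamma),d\bigr),\qquad
 dV_i\subseteq\LL(V_i),\qquad d\gamma=\omega_1+\omega_2,\quad
 \omega_i\in\LL(V_i),
\]
where $V_1$ and $V_2$ are non-zero and $\gamma$ corresponds to the fundamental
class. The \emph{summands} $M_i$ are the rational spaces with Quillen models
$L_i=(\LL(V_i\oplus\QQ\gamma_i),d)$, where $d\gamma_i=\omega_i$.
\end{definition}

Each $\omega_i$ is a cycle of degree $d-2$. By Poincar\'e duality its quadratic
part is a non-degenerate tensor in $V_i\otimes V_i$.

We treat wedges and connected sums together. In the \emph{wedge case},
$L=\LL(V_1\oplus V_2)$ is the minimal model of $F_1\vee F_2$, and $L_2=\LL(V_2)$.
In the \emph{sum case}, $L$ and $L_2$ are as in Definition~\ref{def:sum}, and we
assume that the algebra $H^*(M_2)$ is not generated by one element. Under this
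assumption the top cell of $M_2$ is inert, by Halperin--Lemaire \cite{HL} (see
also \cite[Theorem~38.5]{FHT}). This means that
$H_*(\LL(V_2))\to H_*(L_2)$ is surjective.

In both cases we may thus apply Lemma~\ref{lem:action} to $L_2$ with all cycles
$v_i$ chosen in $\LL(V_2)$. Let $u$ be a non-zero element of $V_1$ of lowest
degree; it is a cycle. Let $\xi$ be a homogeneous functional on $V_1$ with
$\xi(u)=1$. We let $L$ act on $N=K[\eps]$ by
\begin{equation}\label{eq:N}
 x\mapsto\eps\,\xi(x)\,\mathbf a\quad(x\in V_1),\qquad
 x\mapsto\rho(x)\quad(x\in V_2),\qquad \gamma\mapsto0,
\end{equation}
where the degree of $\eps$ is chosen to make this homogeneous. All brackets in
$\LL(V_1)$ act trivially, because $\eps^2=0$. In particular $dV_1$ and $\omega_1$
act trivially. So do $dV_2$ and $\omega_2$, since they are boundaries in $L_2$.
Thus $N$ is a dg module. The commutator of a derivation with a multiplication
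operator is again a multiplication operator, so $N$ is a test module.

\paragraph{A sign convention.}
To avoid Koszul signs, we adjoin free graded commutative scalars
$\sigma_0,\dots,\sigma_k$ such that $\sigma_0u$ and all $\sigma_iv_i$ have degree
$0$. Until the end of the proof of Lemma~\ref{lem:correction} we denote these
products simply by $u$ and $v_i$. The derivations $\theta_1$ and $\theta$ defined
below are linear in each of $u,v_1,\dots,v_k$. Each of them is therefore the
product of $\sigma_0\cdots\sigma_k$ with a derivation defined over $\QQ$, whose
degree in terms of the original cycles is
\begin{equation}\label{eq:degree}
 n=|u|+|v_1|+\dots+|v_m|+jq .
\end{equation}
In the same way, the factor $\sigma_0\cdots\sigma_k$ can be removed from all
traces.

Multiplication by $\mathbf a$ annihilates every monomial in the $a_i$ other
than $1$. So the trace on $N$ of the product $v_k\cdots v_1u\in U$ is, up to sign
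and the scalars $\sigma_i$, equal to $\eps$ times the constant term in
Lemma~\ref{lem:action}. That term depends only on derivations with coefficients
in $A$, and these commute with each other. Hence
\begin{equation}\label{eq:T}
 T:=\tr_N(v_k\cdots v_1u)=\tr_N(v_1\cdots v_ku)
\end{equation}
is a non-zero multiple of $\eps$.

Define cycles $w_0=u$ and $w_i=[v_i,w_{i-1}]$, and put $w=w_k$. Let $\theta_1$ be
the derivation of $L$ that equals $[w,-]$ on $V_1$ and vanishes on the remaining
generators.

\begin{lemma}\label{lem:conjugation}
The elements of $\theta_1(L)$ act trivially on $N$, and
$\tr J_N(\theta_1)=-T$.
\end{lemma}

\begin{proof}
Both $w$ and the elements of $V_1$ act by multiples of $\eps$. Thus $[w,V_1]$
acts trivially, and so does the ideal it generates, which contains $\theta_1(L)$.

For $\phi\in\Der(L,N)$ and $x\in V_1$ we have
\[
 \phi([w,x])=w\,\phi(x)-m_{\phi(w)}(x).
\]
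The first term contributes a multiple of $\tr_N(w)$ to the trace. This is zero
because $w$ is a bracket. The second term is the negative of the composite of two
maps of degree $0$, namely $\phi\mapsto\phi(w)$ and $b\mapsto\phi_b$. Here, for
$b\in N$, the derivation $\phi_b$ equals $m_b$ on $V_1$ and vanishes on the other
generators. Since $\phi_b$ vanishes on each $v_i$, we have
$\phi_b(w)=v_k\cdots v_1u\,b$. The composite in the other order therefore has
trace $T$, and the claim follows from the cyclic property of the trace.
\end{proof}

In the sum case, $\theta_1$ is not closed, since it sends $d\gamma$ to
$[w,\omega_1]$. The next lemma provides the derivations needed to correct it.

\begin{lemma}\label{lem:duality}
In the sum case, let $p\in\LL(V_i)$ be a cycle. There is a unique derivation
$\mathcal D_p\colon L\to U$ that maps $V_i$ to $T(V_i)$, vanishes on the other
generators, and satisfies $\mathcal D_p(\omega_i)=p$. Its restriction to
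$\LL(V_1\oplus V_2)$ commutes with the differentials. The derivation
$\mathcal D_u$ takes scalar values on all generators.
\end{lemma}

\begin{proof}
Consider the map
\[
 \Hom\bigl(V_i,T(V_i)\bigr)\longrightarrow T^{\ge1}(V_i),\qquad
 \phi\longmapsto\phi(\omega_i).
\]
The quadratic part of $\omega_i$ is $\sum_lx_l\otimes x_l'$ for two bases $(x_l)$
and $(x_l')$ of $V_i$. So the leading term of this map with respect to word length
is $\phi\mapsto\sum_l\pm x_l\,\phi(x_l')$, which is an isomorphism. Both sides are
finite-dimensional in each degree, and hence the map itself is an isomorphism.
This gives existence and uniqueness.

The commutator $[d,\mathcal D_p]$ is a derivation on $\LL(V_1\oplus V_2)$. It
maps $V_i$ to $T(V_i)$ and vanishes on the other summand. It also vanishes on
$\omega_i$, because $\omega_i$ and $p$ are cycles. By uniqueness it is zero.

Finally, in the original grading $\mathcal D_u(x_l')$ has degree $|u|-|x_l|$,
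which is at most $0$ by the choice of $u$. It is therefore a scalar.
\end{proof}

Let $p$ be one of the elements $u,v_1,\dots,v_k$, and let $Z$ be a cycle in
$\LL(V_1\oplus V_2)$. Regarding $L$ as a $U$-module through the adjoint action, we
obtain a derivation
\[
 \delta_p^Z=m_Z\circ\mathcal D_p\colon L\longrightarrow L .
\]
It commutes with $d$ on $\LL(V_1\oplus V_2)$, vanishes on $\gamma$, and satisfies
$\delta_p^Z(\omega_1+\omega_2)=[p,Z]$.

Define cycles $t_k=\omega_1$ and $t_{i-1}=-[v_i,t_i]$, and put
$Z_i=[w_{i-1},t_i]$. The Jacobi identity gives
$[v_i,Z_i]=[w_i,t_i]-[w_{i-1},t_{i-1}]$. Summing over $i$, we find
\begin{equation}\label{eq:jacobi}
 [w,\omega_1]=[u,t_0]+\sum_{i=1}^k[v_i,Z_i].
\end{equation}
We now set
\[
 \theta=\theta_1-\delta_u^{t_0}-\sum_{i=1}^k\delta_{v_i}^{Z_i}.
\]

\begin{lemma}\label{lem:correction}
The derivation $\theta$ is closed, the elements of $\theta(L)$ act trivially on
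$N$, and
\[
 \tr J_N(\theta)=-\bigl(1+(-1)^{k+d}\bigr)\,T .
\]
\end{lemma}

\begin{proof}
Each summand of $\theta$ commutes with $d$ on $\LL(V_1\oplus V_2)$. We have
$\theta(\gamma)=0$, and $\theta(d\gamma)=0$ by \eqref{eq:jacobi}. Hence $\theta$
is closed.

Let $I\subseteq L$ be the ideal generated by $\omega_1$. It acts trivially on $N$
and contains $t_0$ and all $Z_i$. It therefore contains the images of
$\delta_u^{t_0}$ and of all $\delta_{v_i}^{Z_i}$. Together with
Lemma~\ref{lem:conjugation}, this proves the second claim. It remains to compute
the traces of the correction terms.

The derivation $\delta_{v_i}^{Z_i}$ vanishes on all generators outside $V_2$. So
only those $\phi\in\Hom(V,N)$ that are supported on $V_2$ can contribute to the
trace of its Jacobian. Such a $\phi$ vanishes on $\omega_1$. Since $I$ acts
trivially, the derivation rule shows that $\phi$ vanishes on all of $I$. Hence
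$\tr J_N(\delta_{v_i}^{Z_i})=0$.

Since $\mathcal D_u$ takes scalar values on generators, we have
$\phi\circ\delta_u^{t_0}=m_{\phi(t_0)}\circ\mathcal D_u$ on $V$. Thus
$J_N(\delta_u^{t_0})=\alpha\circ\beta$, where
\[
 \beta(\phi)=\phi(t_0)\qquad\text{and}\qquad\alpha(b)=m_b\circ\mathcal D_u
 \quad(b\in N).
\]
Both maps have degree congruent to $|\omega_1|=d-2$ modulo $2$. (Inserting the
Koszul signs that make them linear over the scalars multiplies both $\alpha\beta$
and $\beta\alpha$ by $(-1)^d$, so we may omit these signs.) Consequently
$\tr(\alpha\beta)=(-1)^d\tr(\beta\alpha)$. The derivation $\mathcal D_u$ vanishes
on each $v_i$ and sends $\omega_1$ to $u$. Hence
\[
 \beta\alpha(b)=m_b\bigl(\mathcal D_u(t_0)\bigr)=(-1)^k\,v_1\cdots v_ku\,b .
\]
By \eqref{eq:T} we obtain $\tr J_N(\delta_u^{t_0})=(-1)^{k+d}T$. Combining this
with Lemma~\ref{lem:conjugation} gives the formula.
\end{proof}

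We can now prove the main results.

\begin{theorem}\label{thm:wedge}
Let $F_1$ and $F_2$ be simply connected finite complexes that are not rationally
contractible. For every $j$ with $k=m+j\ge1$, and $n$ as in \eqref{eq:degree},
there are a fibration $f\colon E\to S^{n+1}\times(S^3)^j$ with fiber
$F_1\vee F_2$, pulled back from $S^{n+1}$, and an odd sphere tower $g$ over $E$,
such that $\tau_g=0$ and $\tau_{f\circ g}\ne0$.
\end{theorem}

\begin{proof}
The derivation $\theta_1$ is closed, because $w$ is a cycle and $d$ preserves
both $\LL(V_1)$ and $\LL(V_2)$. Apply Proposition~\ref{prop:transfer} to
$\theta_1$ and the test module \eqref{eq:N}. By Lemma~\ref{lem:conjugation} we
have $c\ne0$, so $\tau_{f\circ g}\ne0$. On the other hand $\tau_g=0$ by
Lemma~\ref{lem:tower}.
\end{proof}

\begin{theorem}\label{thm:sum}
Let $M$ be a rational connected sum of dimension $d$ such that $H^*(M_2)$ is not
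generated by one element. After possibly exchanging the summands, this holds
whenever $M$ is rationally hyperbolic. Let $j\ge0$ be such that $k=m+j\ge1$ and
$k\equiv d\pmod2$, and let $n$ be as in \eqref{eq:degree}.

Then for every fibration $f_0$ over $S^{n+1}$ that realizes $\theta$, there is an
odd sphere tower $g$ over the total space of $f=f_0\times\id_{(S^3)^j}$ with
\[
 e(g)=0,\qquad\tau_g=0,\qquad e(f\circ g)\ne0,\qquad\tau_{f\circ g}\ne0 .
\]
\end{theorem}

\begin{proof}
If the cohomology of each summand is generated by one element, then $M$ is
elliptic by Proposition~\ref{prop:elliptic}. This proves the assertion about
hyperbolic $M$.

By Lemma~\ref{lem:correction} we have $\tr J_N(\theta)=-2T$, which is a non-zero
multiple of $\eps$. Proposition~\ref{prop:transfer} therefore provides $g$ with
$\tau_{f\circ g}\ne0$. The fiber of $f\circ g$ is a closed oriented manifold, so
Lemma~\ref{lem:trace}(b) implies $e(f\circ g)\ne0$. The two vanishing statements
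are Lemma~\ref{lem:tower}.
\end{proof}

\begin{corollary}\label{cor:homeo}
In the situation of Theorem~\ref{thm:sum}, no fibration realizing $\theta$ is
fiber homotopy equivalent to a fiber bundle of compact topological manifolds, of
any dimension and possibly with boundary. In particular
$\pi_n\Homeo(M)\otimes\QQ\to\pi_n\aut(M)\otimes\QQ$ is not surjective, for all $n$
in an infinite arithmetic progression.
\end{corollary}

\begin{proof}
If $f_0$ were such a bundle, then both $f$ and $g$ would be bundles of compact
manifolds. The law \eqref{eq:composition} would then hold by
\cite[Theorem~8.7]{Dol}, contradicting Theorem~\ref{thm:sum}. If $[\theta]$ came
from $\pi_n\Homeo(M)\otimes\QQ$, then a non-zero multiple of it would be the
clutching class of a bundle with fiber $M$, which we have just excluded.
\end{proof}

\begin{example}\label{ex:low}
Let $M$ be a simply connected $4$-manifold with $b_2\ge3$. Diagonalizing the
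intersection form over $\QQ$, we can choose $M_2$ with $b_2(M_2)=2$. Then $m=2$,
$q=2$ and $|u|=|v_1|=|v_2|=1$. The admissible $j$ are the even ones, and
$n=3+2j$ runs through all positive integers congruent to $3$ modulo $4$. For
$j=0$, both Euler classes in the tower are pulled back from $E$. So $f$ has base
$S^4$ and $g$ is a principal $T^2$-bundle.

If $M$ is a simply connected $5$-manifold with $b_2\ge2$, we can take
$M_2=S^2\times S^3$ and $j=0$. Then $f$ has base $S^3$ and $g$ is a circle
bundle. Here $e(f)$ and $e(g)$ both vanish, while $e(f\circ g)\ne0$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{intro:dichotomy}]
Suppose that $M$ is a rational connected sum in which the cohomology of some
summand is not generated by one element. Then (ii), (iii) and (iv) fail by
Theorem~\ref{thm:sum} and Corollary~\ref{cor:homeo}. For an elliptic space,
$\pi_{>0}\aut(M)\otimes\QQ$ is finite-dimensional, since it is computed by the
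degree-lowering derivations of a finitely generated Sullivan algebra. Hence (i)
fails as well.

In all remaining cases the four conditions hold by
Proposition~\ref{prop:elliptic}. In dimension $4$ the first alternative occurs
exactly if $b_2\ge3$.
\end{proof}

\appendix

\section{The elliptic case}

This appendix supplies the easy direction of Corollary~\ref{intro:dichotomy}. It
rests on the following observation. Let $\kk\to S$ be a map of simply connected
cdgas such that $S$ is free of finite rank as a graded $\kk$-module. Then every
endomorphism $\phi$ of a dualizable $S$-module satisfies
\begin{equation}\label{eq:transitive}
 \tr_\kk(\phi)=\tr_\kk\bigl(\tr_S(\phi)\cdot-\colon S\to S\bigr).
\end{equation}
Indeed, we may assume that the module is free of finite rank as a graded
$S$-module. Then \eqref{eq:transitive} expresses the trace of a block matrix as
the sum of the traces of its diagonal blocks.

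\begin{proposition}\label{prop:elliptic}
Let $M$ be a simply connected closed manifold. Assume that $H^*(M)$ is generated
by one element of even degree, or that $M$ is a rational connected sum and the
cohomology of each summand is generated by one element. Then conditions
\textup{(i)--(iv)} of Corollary~\ref{intro:dichotomy} hold.
\end{proposition}

\begin{proof}
The ring $H^*(M)$ is one of
\[
 \QQ[x_1]/(x_1^{h_1+1})\qquad\text{and}\qquad
 \QQ[x_1,x_2]/(x_1x_2,\ x_1^{h_1}-\lambda x_2^{h_2}),
\]
with generators of even degree. In the second case $\lambda\ne0$ and $h_i\ge2$,
and we may assume $|x_1|\le|x_2|$. The relations $r_i$ form a regular sequence,
so their Koszul complex is a Sullivan model of $M$. This proves (i), and hence
(iv).

Next, $H^*(M)$ has no non-zero derivation $\delta$ of negative degree. This is a
known special case of Halperin's conjecture \cite{Tho}, and can be seen as
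follows. The element $\delta x_1$ is a scalar, and it vanishes because $x_1$ is
nilpotent. Moreover $\delta x_2=\mu x_1^l$ with $l<h_1$, and
$0=\delta(x_1x_2)=\mu x_1^{l+1}$ gives $\mu=0$. It follows that the Serre
spectral sequence of any $f\colon E\to B$ as in (ii) collapses.

Let $\kk\to R$ model $f$, with $\kk$ minimal, and lift the $x_i$ to cocycles of
$R$. Choose a basis of $H^*(M)$ consisting of monomials. By the Leray--Hirsch
theorem, each $r_i$ is cohomologous in $R$ to a combination $r_i'$ of these
monomials whose coefficients are cocycles in $\kk^{>0}$. We obtain maps of cdgas
over $\kk$
\[
 R\longleftarrow\bigl(\kk[x_i]\otimes\Lambda(y_i),\ dy_i=r_i-r_i'\bigr)
 \longrightarrow S=\kk[x_i]/(r_i-r_i').
\]
Filtering by the degree in $\kk$ and using the regularity of $(r_i)$, we see that
both maps are quasi-isomorphisms and that $S$ is free over $\kk$ on the chosen
monomials. Now (ii) follows from \eqref{eq:transitive} and
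Lemma~\ref{lem:trace}(a), applied to $f$, $g$ and $f\circ g$.

For (iii), note that $M$ has even dimension. If the fiber of $g$ has odd
dimension, both sides of \eqref{eq:whitney} vanish. Otherwise, we use that $B$ is
a retract of a simply connected closed manifold, namely the double of a regular
neighborhood of high dimension. By naturality of Euler classes we may assume that
$B$ is such a manifold. Then $W$ satisfies Poincar\'e duality, and for every
$y\in H^*(W)$, condition (ii) and Lemma~\ref{lem:trace}(b) give
\[
 \int_We(f\circ g)\,y=\int_B\tau_{f\circ g}(y)=\int_B\tau_f\tau_g(y)
 =\int_We(g)\,g^*e(f)\,y .
\]
This proves \eqref{eq:whitney}.
\end{proof}

\begin{remark}\label{rem:product}
Corollary~\ref{intro:dichotomy} does not extend to all simply connected closed
manifolds. Let $M=S^3\times M'$, where $M'$ is $4$-connected and rationally
hyperbolic. For degree reasons, a relative Sullivan model of any $f$ as in (ii)
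contains a sub-cdga $S=\kk\otimes\Lambda(a)$ with $|a|=3$, over which it is
dualizable. Multiplication by any element of $S$ has trace zero over $\kk$. By
\eqref{eq:transitive} both $\tau_f$ and $\tau_{f\circ g}$ vanish for every $g$
with finite fibers. So (ii) holds, although $M$ is hyperbolic.
\end{remark}

\end{document}
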